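\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eval}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Negative timelike sectional curvature]{Closed Lorentzian manifolds of\\ negative timelike sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

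\begin{abstract}
We prove that every closed almost contact manifold of dimension at least $3$ carries a Lorentzian metric whose timelike planes all have negative sectional curvature. The null sectional curvature can be made positive and pinched as close to $1/4$ from below as desired. In every odd dimension $\geq5$ there are geodesically complete examples with any finitely presented fundamental group and arbitrarily large second Betti number. So these curvature conditions admit no analogue of the theorems of Myers, Cartan--Hadamard or Gromov.

In even dimensions we do not decide existence. We show that a closed four-dimensional example with positive null sectional curvature would have a finite isometry group.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This article is about two questions on closed Lorentzian manifolds:
\begin{itemize}
\item
Does negative sectional curvature on all timelike planes restrict the topology in the way that a sign of the sectional curvature does in Riemannian geometry?
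\item
Does it do so if the metric is also geodesically complete and has pinched null sectional curvature?
\end{itemize}
The answer to both is no. Let us first recall why one looks at timelike planes, and what is known.

\smallskip
In dimension $\geq3$, a one-sided bound for the sectional curvature of all nondegenerate planes forces constant curvature \cite{Kulkarni}. So does a two-sided bound on timelike planes \cite{Harris82}. One-sided bounds on timelike planes remain, and they govern triangle comparison; see Harris \cite{Harris82}, Andersson--Howard \cite{AH} and Alexander--Bishop \cite{AB}. They are also the model for the synthetic bounds of Kunzinger--S\"amann \cite{KS}. In signature $(-,+,\dots,+)$, negative timelike curvature means that tidal forces attract, for every observer and in every direction. Its effect on Jacobi fields is that of positive curvature in the Riemannian case. The timelike planes at a point form a noncompact set, so a metric on a closed manifold need not satisfy any such bound.

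\smallskip
The earlier closed examples that I know of are special. There are the anti-de Sitter space forms and their relatives on Seifert manifolds \cite{KR}. There are also metrics with a timelike Killing field, such as the Lorentzian odd-dimensional spheres of Guti\'errez--Palomo--Romero \cite{GPR} and similar circle bundles, whose curvature is given by O'Neill's formulae \cite{ONeill}. Mukuno \cite{Mukuno} has studied fundamental groups under the Andersson--Howard condition $R\geq\kappa>0$ and has asked for new examples. On the side of obstructions, Romero and S\'anchez \cite{RS} proved that a closed even-dimensional manifold with a timelike Killing field cannot have negative timelike curvature.

\smallskip
For the \emph{trace} of the tidal force there is a general existence theorem. Nardmann \cite{Nardmann} showed that a closed Lorentzian manifold of dimension $\geq5$ admits another metric with positive Ricci curvature on all causal vectors. The same holds in dimensions $3$ and $4$ under mild hypotheses. Our first theorem controls each plane separately. The terms are defined in Sections \ref{curv} and \ref{contact}.

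\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\geq3$ with an almost contact structure, and let $0<\eps\leq\frac12$. Then there are a Lorentzian metric $g$ on $M$ and a unit timelike vector field $T$ such that
\begin{itemize}
\item $\sec\leq-1+\eps$ on all timelike planes;
\item $1-\eps\leq\sec_T\leq4+\eps$ on all lightlike planes;
\item $\sec\geq-\eps$ on all spacelike planes, and even $\sec\geq3-\eps$ if $n=3$;
\item $T^\perp$ is homotopic to the hyperplane field of the given structure.
\end{itemize}
\end{theorem}

In the notation of \cite{AH}, these metrics satisfy $R\geq\kappa$ for all $\kappa\in[-1+\eps,-\eps]$. If $n=3$, they do so for all $\kappa\in[-1+\eps,3-\eps]$.

\begin{corollary}\label{examples}
Such metrics exist on all closed orientable $3$-manifolds, on all closed spin$^c$ $5$-manifolds, and on all closed stably parallelizable manifolds of odd dimension $\geq3$. In each of these odd dimensions they exist on the torus, on every homotopy sphere, and on a finite cover of every closed hyperbolic manifold.
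\end{corollary}

I do not know whether the metrics of Theorem \ref{main} can always be chosen complete. They can when the contact structure has a symmetry, and this case can be characterized.

\begin{theorem}\label{stationary}
For a closed manifold $M$ of dimension $\geq3$, the following are equivalent:
\begin{enumerate}
\item $M$ admits a $K$-contact form.
\item $M$ admits a Lorentzian metric of negative timelike sectional curvature with a unit timelike Killing field.
\end{enumerate}
If they hold, then for each $\eps\in(0,\frac12]$ there is a geodesically complete metric on $M$ with the curvature bounds of Theorem \ref{main}.
\end{theorem}

\begin{corollary}\label{groups}
Let $\Gamma$ be a finitely presented group and let $N\geq0$ be an integer. In each odd dimension $\geq5$ there is a closed, geodesically complete Lorentzian manifold with $\pi_1\cong\Gamma$, with $b_2\geq N$, and with the curvature bounds of Theorem \ref{main}. In each even dimension $\geq8$ the same holds with these bounds replaced by nonpositive timelike sectional curvature.
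\end{corollary}

These results answer the two questions, but they fall short of a classification. I do not know whether a closed manifold of negative timelike curvature can have even dimension, or whether the almost contact hypothesis can be dropped in odd dimensions. The last theorem shows that even-dimensional examples would have little symmetry. It assumes positive null sectional curvature too, and in return extends the obstruction of \cite{RS} to Killing fields of any causal character.

\begin{theorem}\label{even}
Let $(M,g)$ be a closed connected Lorentzian manifold of dimension $n\geq3$ with negative timelike and positive null sectional curvature.
\begin{enumerate}
\item The isometry group is compact, and no Killing field is spacelike everywhere.
\item If $n$ is even, every Killing field has a zero and is spacelike wherever it does not vanish.
\item If $n=4$, the isometry group is finite.
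\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} is short, and it rests on two earlier ideas. If time is stretched transversely to a nonintegrable hyperplane field, then the Lie bracket of that field dominates the curvature. This is the technique of \cite[\S\S7--8]{Nardmann}. In dimension $3$, where the Ricci tensor determines the curvature, our estimate is implicit there. In higher dimensions nonintegrability alone leaves timelike planes on which the dominant term vanishes. We show that for a contact structure it is positive on the whole compact set of timelike and lightlike planes. The contact structures are supplied by the theorem of Borman, Eliashberg and Murphy \cite{BEM}.

\section{Preliminaries: Curvature conditions}\label{curv}

\begin{conventions}
Everything is smooth. Spacelike, timelike and lightlike vectors are nonzero, and \emph{causal} means timelike or lightlike. We put $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and
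\[
k(v,w)=g(R(v,w)w,v),\qquad Q(v,w)=g(v,v)g(w,w)-g(v,w)^2 .
\]
The plane with basis $v,w$ is \emph{timelike}, \emph{lightlike} or \emph{spacelike} according as $Q(v,w)$ is negative, zero or positive. It contains a causal vector if and only if $Q(v,w)\leq0$. If $Q(v,w)\neq0$, its sectional curvature is $\sec=k(v,w)/Q(v,w)$.
\end{conventions}

\begin{definition}[cf.\ \cite{Harris82,Harris85}]
Let $T$ be a unit timelike vector field and $\Pi$ a lightlike plane. Let $v\in\Pi$ be the lightlike vector with $g(v,T)=-1$, and let $w\in\Pi$ be a unit spacelike vector. The \emph{null sectional curvature} of $\Pi$ is $\sec_T(\Pi)=k(v,w)$. It does not depend on $w$, and its sign does not depend on $T$.
\end{definition}

Thus the curvature hypothesis of Theorem \ref{even} reads
\begin{equation}\label{focus}
k(v,w)>0\quad\text{whenever $v$ is causal and $w\notin\R v$.}
\end{equation}
The condition $R\geq\kappa$ of \cite{AH} means $k\geq\kappa Q$. Equivalently, $\sec\geq\kappa$ on spacelike planes and $\sec\leq\kappa$ on timelike planes.

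\begin{lemma}\label{killing}
Let $K$ be a Killing field, $A=\nabla K$ and $f=\frac12g(K,K)$. Then $A$ is skew-adjoint, and for all tangent vectors $w$,
\[
df(w)=-g(AK,w),\qquad \Hess f(w,w)=g(Aw,Aw)-k(K,w).
\]
\end{lemma}
\begin{proof}
Skew-adjointness is the Killing equation, and $df(w)=g(Aw,K)$. Along the geodesic with initial velocity $w$, the field $K$ is a Jacobi field. At the initial point this gives $f''=g(K',K')+g(K'',K)=g(Aw,Aw)-g(R(K,w)w,K)$.
\end{proof}

\section{Preliminaries: Contact structures}\label{contact}

\begin{definition}
Let $M$ have dimension $2m+1\geq3$. An \emph{almost contact structure} is a cooriented hyperplane field together with a complex structure on it. A \emph{contact form} is a $1$-form $\alpha$ such that $\alpha\wedge(d\alpha)^m$ has no zero. Its \emph{Reeb field} $\xi$ is defined by $\alpha(\xi)=1$ and $d\alpha(\xi,\cdot)=0$. We call $\alpha$ a \emph{$K$-contact form} if the flow of $\xi$ preserves some Riemannian metric.
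\end{definition}

We quote the following theorem. In dimension $3$ it is due to Lutz and Martinet; see \cite{Geiges}.

\begin{theorem}[{\cite[Theorem 1.1]{BEM}}]\label{bem}
On a closed manifold, the hyperplane field of any almost contact structure is homotopic to the kernel of a contact form.
\end{theorem}

\begin{lemma}\label{compatible}
Let $\alpha$ be a contact form, $H=\ker\alpha$ and $\omega=\frac12d\alpha|_H$. There are a positive definite metric $h$ and an $h$-orthogonal complex structure $J$ on $H$ with $\omega(X,Y)=h(JX,Y)$. If $\alpha$ is $K$-contact, they can be chosen invariant under the Reeb flow.
\end{lemma}
\begin{proof}
This is the usual polar decomposition. Choose a positive definite metric $h_0$ on $H$, and write $\omega=h_0(B\,\cdot,\cdot)$. Then $B$ is skew-adjoint and invertible. Put $P=(-B^2)^{1/2}$, $J=P^{-1}B$ and $h=h_0(P\,\cdot,\cdot)$. The Reeb flow preserves $H$ and $\omega$. If it preserves $h_0$, it therefore preserves $J$ and $h$.
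\end{proof}

\section{The model metric on the Heisenberg group}

\begin{notation}\label{abc}
Let $H$ be a Euclidean vector space of dimension $2m$ with an orthogonal complex structure $J$, and let $\omega(X,Y)=\eval{JX}{Y}$. Give $\R e_0\oplus H$ the Lorentzian inner product for which $e_0$ is a unit timelike vector orthogonal to $H$. For $v=se_0+X$ and $w=te_0+Y$ put
\[
a=\abs{sY-tX}^2,\qquad b=\abs{X}^2\abs{Y}^2-\eval{X}{Y}^2,\qquad c=\omega(X,Y)^2 .
\]
We have $v\wedge w=e_0\wedge(sY-tX)+X\wedge Y$. Hence $Q(v,w)=b-a$, and $a+b$ is the squared Euclidean norm of $v\wedge w$. Moreover $0\leq c\leq b$, with $c=b$ if $m=1$.
\end{notation}

Make $\R e_0\oplus H$ a Lie algebra by letting $e_0$ be central and setting $[X,Y]=-2\omega(X,Y)e_0$.

\begin{lemma}\label{heisenberg}
The corresponding left-invariant Lorentzian metric on the Heisenberg group satisfies $k(v,w)=a+3c$.
\end{lemma}
\begin{proof}
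For left-invariant fields, the Koszul formula is
\[
2g(\nabla_uv,w)=g([u,v],w)-g([v,w],u)+g([w,u],v).
\]
It gives $\nabla_XY=-\omega(X,Y)e_0$, $\nabla_Xe_0=\nabla_{e_0}X=-JX$ and $\nabla_{e_0}e_0=0$. So
\[
\nabla_vw=-\omega(X,Y)e_0-J(sY+tX).
\]
Inner products of left-invariant fields are constant. Therefore
\begin{align*}
k(v,w)&=-g(\nabla_ww,\nabla_vv)+g(\nabla_vw,\nabla_wv)-g(\nabla_{[v,w]}w,v)\\
&=-4st\eval{X}{Y}+\bigl(c+\abs{sY+tX}^2\bigr)+2c\;=\;a+3c.\qedhere
\end{align*}
\end{proof}

For $m\geq2$ the model has planes with $k=0$. They all have $a=0$, whereas a plane containing a causal vector has $a\geq b$. This gap makes \eqref{focus} stable under perturbation of the model.

\section{The sectional curvature of stretched metrics}

Let $\alpha$ be a contact form on a closed manifold $M$, with Reeb field $\xi$. Choose $h$ and $J$ as in Lemma \ref{compatible}, and extend $h$ to $TM$ by $h(\xi,\cdot)=0$. For $\lambda\geq1$ define
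\[
g_\lambda=\lambda^2h-\lambda^4\,\alpha\otimes\alpha,\qquad T=\lambda^{-2}\xi .
\]
The weights are those of the dilations of the Heisenberg group, as in the nilpotent approximation of sub-Riemannian geometry. Each tangent space has the form described in \ref{abc}, with $e_0=T$ and with the inner product $\lambda^2h$ on $H=\ker\alpha$. We use these data and $J$ to define $a,b,c$.

\begin{proposition}\label{estimate}
There is a constant $C$ such that, for all $\lambda\geq1$, $x\in M$ and $v,w\in T_xM$, the curvature of $g_\lambda$ satisfies
\[
\abs{k(v,w)-a-3c}\leq\frac{C}{\lambda}\,(a+b).
\]
\end{proposition}
\begin{proof}
Cover $M$ by finitely many compact sets, each lying in the domain of an $h$-orthonormal frame $E_1,\dots,E_{2m}$ of $H$ with $JE_{2i-1}=E_{2i}$. It suffices to treat one such set. The numbers $\omega_{ij}=h(JE_i,E_j)$ are constant. We have $\alpha([E_i,E_j])=-d\alpha(E_i,E_j)=-2\omega_{ij}$ and $\alpha([\xi,E_i])=0$. Thus
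\[
[E_i,E_j]=-2\omega_{ij}\,\xi+\sum_{l\geq1}p_{ij}^lE_l,\qquad [\xi,E_i]=\sum_{l\geq1}q_i^lE_l,
\]
with smooth functions $p_{ij}^l,q_i^l$ that do not depend on $\lambda$. The frame $e_0=\lambda^{-2}\xi$, $e_i=\lambda^{-1}E_i$ is $g_\lambda$-orthonormal, and
\[
[e_i,e_j]=-2\omega_{ij}\,e_0+\lambda^{-1}\sum_{l\geq1}p_{ij}^le_l,\qquad
[e_0,e_i]=\lambda^{-2}\sum_{l\geq1}q_i^le_l .
\]

From now on indices run from $0$ to $2m$. Write $\nabla_{e_i}e_j=\sum_l\Gamma_{ij}^le_l$. By the Koszul formula, the $\Gamma_{ij}^l$ are fixed linear combinations of the structure functions of the frame. Hence
\[
\Gamma=\Gamma^{(0)}+\lambda^{-1}\Gamma^{(1)}+\lambda^{-2}\Gamma^{(2)} .
\]
Here $\Gamma^{(0)}$ consists of the constant coefficients of the Heisenberg group, and $\Gamma^{(1)},\Gamma^{(2)}$ are smooth and independent of $\lambda$. The $e_r$-component of $R(e_i,e_j)e_l$ is
\[
e_i(\Gamma_{jl}^r)-e_j(\Gamma_{il}^r)
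+\sum_p\Bigl(\Gamma_{jl}^p\Gamma_{ip}^r-\Gamma_{il}^p\Gamma_{jp}^r-(\Gamma_{ij}^p-\Gamma_{ji}^p)\Gamma_{pl}^r\Bigr).
\]
On our compact set the two derivative terms are $O(\lambda^{-2})$. The sum differs from its value for $\Gamma^{(0)}$ by $O(\lambda^{-1})$. So in this frame the curvature tensors of $g_\lambda$ and of the Heisenberg group differ by $O(\lambda^{-1})$. Both are symmetric bilinear forms on $\Lambda^2$. Evaluate their difference on $v\wedge w$, whose squared Euclidean norm is $a+b$, and apply Lemma \ref{heisenberg}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bem} there is a contact form $\alpha$ whose kernel is homotopic to the given hyperplane field. Put $\delta=\eps/2$, and let $g=g_\lambda$ with $\lambda\geq\max(1,C/\delta)$. Then $T^\perp=\ker\alpha$. Proposition \ref{estimate} gives
\begin{equation}\label{bounds}
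(1-\delta)a-\delta b+3c\;\leq\;k(v,w)\;\leq\;(1+\delta)a+\delta b+3c .
\end{equation}

On a timelike plane we have $a>b$. Since $\delta\leq1-\delta$ and $c\geq0$, we get $k\geq(1-\delta)(a-b)$. Division by $Q=b-a<0$ yields $\sec\leq-1+\delta$.

On a spacelike plane we have $b>a$, and $k\geq-\delta(b-a)$. Hence $\sec\geq-\delta$. If $n=3$, then $c=b$, so $k\geq(3-\delta)b\geq(3-\delta)(b-a)$ and $\sec\geq3-\delta$.

A lightlike plane has a basis $v=T+X$, $w=Y$, where $X,Y\in H$ are $g$-orthonormal. For this basis $a=b=1$ and $0\leq c\leq1$. So \eqref{bounds} gives $1-2\delta\leq\sec_T\leq4+2\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
If $M$ is stably parallelizable of odd dimension, then $TM\oplus\R$ is trivial of even rank. It therefore has an orthogonal complex structure $I$. The $I$-invariant hyperplane field $TM\cap I(TM)$, cooriented by $I(0,1)$, is an almost contact structure. This covers orientable $3$-manifolds and tori. It also covers homotopy spheres \cite{KM} and suitable finite covers of closed hyperbolic manifolds \cite{Sullivan}. An oriented $5$-manifold is almost contact if and only if it is spin$^c$ \cite[\S8.1]{Geiges}.
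\end{proof}

\section{Geodesically complete examples}

\begin{proof}[Proof of Theorem \ref{stationary}]
Let $\alpha$ be a $K$-contact form, and choose $h$ invariant under the Reeb flow. Then $T$ is a unit timelike Killing field of $g=g_\lambda$. For large $\lambda$ the curvature bounds hold by Section \ref{proofmain}. Along a geodesic $\gamma$, both $g(\gamma',\gamma')$ and $g(\gamma',T)$ are constant. Hence so is
\[
g(\gamma',\gamma')+2g(\gamma',T)^2,
\]
which is the squared norm of $\gamma'$ in a Riemannian metric. Thus $\gamma'$ stays in a compact subset of $TM$, and $g$ is complete. This proves that (1) implies (2) and the last assertion.

Conversely, let $T$ be a unit timelike Killing field of a metric $g$ of negative timelike curvature, and let $A=\nabla T$. Lemma \ref{killing} gives $AT=0$ and $g(Aw,Aw)=k(T,w)>0$ for all $w\in T^\perp\setminus\{0\}$. Being skew-adjoint, $A$ therefore restricts to an automorphism of $T^\perp$. The form $\alpha=-g(T,\cdot)$ satisfies $d\alpha(u,w)=-2g(Au,w)$. So it is a contact form with Reeb field $T$. The flow of $T$ preserves the Riemannian metric $g+2\alpha\otimes\alpha$.
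\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
We use the standard construction of $K$-contact circle bundles. By Gompf \cite{Gompf}, there is a closed symplectic $4$-manifold with fundamental group $\Gamma$. Perturb its symplectic form so that its class is rational. Then multiply it by a large integer, so that the class is integral and there are $N+1$ disjoint Darboux balls of capacity greater than $1$. Blow up in each ball with an exceptional sphere of area $1$. Finally take the product with $m-2$ two-spheres of area $1$, where $2m+1\geq5$ is the desired dimension.

The result is a closed symplectic $2m$-manifold $(B,\sigma)$ with integral class, with $\pi_1(B)\cong\Gamma$ and $b_2(B)\geq N+1$. It contains a sphere of area $1$. Let $M\to B$ be a principal $\R/\Z$-bundle with a connection form $\alpha$ of curvature $\sigma$, as in Boothby--Wang \cite{BW}. This is a contact form whose Reeb flow is the circle action, so it is $K$-contact.

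Up to sign, the boundary map $\pi_2(B)\to\pi_1(\R/\Z)$ is integration of $\sigma$. It is onto, so $\pi_1(M)\cong\Gamma$. By the Gysin sequence, $H^2(B;\R)/\R[\sigma]$ injects into $H^2(M;\R)$, so $b_2(M)\geq N$. Theorem \ref{stationary} now gives the odd-dimensional examples.

For even $n\geq8$, take the metric product of a five-dimensional example with the round $S^{n-5}$. It is complete and has the same $\pi_1$ and $b_2$. The function $k$ of a product is the sum of those of the factors, and the sphere contributes a nonnegative term. If $v$ is timelike, then so is its $M$-component. Hence the other term of $k(v,w)$ is nonnegative too.
\end{proof}

\begin{remark}
Every oriented circle bundle of nonzero Euler number over a closed oriented surface is $K$-contact. For surfaces of positive genus we get closed, aspherical, geodesically complete Lorentzian $3$-manifolds with $k>0$ on every plane and $R\geq2$.
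\end{remark}

\section{Odd versus even dimensions}

We apply Berger's argument at the minimum of the length of a Killing field \cite{Berger}. Its Lorentzian version for timelike fields is in \cite{RS}.

\begin{proof}[Proof of Theorem \ref{even}]
Let $\nu$ be lightlike, and let $w_1,\dots,w_{n-2}$ be orthonormal spacelike vectors in $\nu^\perp$. By \eqref{focus},
\begin{equation}\label{nec}
\Ric(\nu,\nu)=\sum_ik(\nu,w_i)>0 .
\end{equation}

\emph{First step: compactness.} Consider the function $v\mapsto\Ric(v,v)$ on one sheet of the unit timelike hyperboloid in $T_xM$. By \eqref{nec} it tends to $+\infty$ at infinity. A unit speed geodesic of the hyperboloid has the form $e^s\nu_++e^{-s}\nu_-$ with $\nu_\pm$ lightlike. Along it the function is
\[
e^{2s}\Ric(\nu_+,\nu_+)+e^{-2s}\Ric(\nu_-,\nu_-)+\text{const},
\]
which has positive second derivative. So there is a unique minimum, and it is nondegenerate. By the implicit function theorem, the minima span a smooth timelike line field. It is invariant under all isometries. Reversing the sign of $g$ on this line field gives an invariant Riemannian metric. The isometry group of $g$ is a closed subgroup of the isometry group of that metric, and hence is a compact Lie group.

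\smallskip
\emph{Second step: the minimum of the length.} Let $K$ be a Killing field. Let $p$ be any point at which $f=\frac12g(K,K)$ attains its minimum, and let $A=(\nabla K)_p$. By Lemma \ref{killing},
\begin{equation}\label{min}
AK_p=0,\qquad k(K_p,w)\leq g(Aw,Aw)\quad\text{for all }w\in T_pM .
\end{equation}

The group $\exp(tA)$ acts on the set of causal lines in $T_pM$, which is a closed ball. A flow on a closed ball has a stationary point, by Brouwer's theorem. So there is a causal vector $v$ with $Av=\mu v$. Then $g(Av,Av)=\mu\,g(Av,v)=0$. If $K_p$ were spacelike, \eqref{min} would give $k(K_p,v)\leq0$, contradicting \eqref{focus}. This completes the proof of (1).

Now let $n$ be even. The rank of $A$ is that of the $2$-form $g(A\,\cdot,\cdot)$, so $\ker A$ has even dimension. If $K_p$ were causal, there would be a vector $w\in\ker A\setminus\R K_p$. Again \eqref{min} would contradict \eqref{focus}. Therefore $K$ vanishes at every minimum point of $f$. In particular $\min f=0$, and $f>0$ wherever $K\neq0$. This proves (2).

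\smallskip
\emph{Third step: dimension four.} Let $n=4$, and suppose that $K$ is a Killing field which is not identically zero. Let $p$ be a zero of $K$. Then $A=(\nabla K)_p\neq0$, because a Killing field is determined by its $1$-jet at a point. By (2), $p$ is a minimum point of $f$. So \eqref{min} shows that $g$ is positive semidefinite on $\im A$.

Suppose that $\nu=Aw$ is lightlike. By the Cauchy--Schwarz inequality on $\im A$, we have $\nu\in(\im A)^\perp=\ker A$. The flow of $K$ fixes $p$ and preserves $\Ric$, so
\[
\Ric(\nu,\nu)=\Ric(Aw,\nu)=-\Ric(w,A\nu)=0 .
\]
This contradicts \eqref{nec}. Thus $\im A$ is spacelike. Its dimension is even and positive, hence equal to $2$, and $\ker A$ is a timelike plane.

In normal coordinates at a zero, the flow of $K$ is linear. It follows that the zero set of $K$ is a nonempty, closed, totally geodesic Lorentzian surface. By \eqref{focus} its curvature is negative everywhere. But the total curvature of a closed Lorentzian surface is zero, by the Gauss--Bonnet theorem \cite{Chern} applied to an oriented and time-oriented cover. So no such $K$ exists. The isometry group is compact and has dimension $0$, which proves (3).
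\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~B. Alexander and R.~L. Bishop, \emph{Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds}, Comm. Anal. Geom. 16 (2008), 251--282.

\bibitem{AH} L.~Andersson and R.~Howard, \emph{Comparison and rigidity theorems in semi-Riemannian geometry}, Comm. Anal. Geom. 6 (1998), 819--877.

\bibitem{Berger} M.~Berger, \emph{Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris S\'er. A--B 263 (1966), A76--A78.

\bibitem{BW} W.~M. Boothby and H.~C. Wang, \emph{On contact manifolds}, Ann. of Math. 68 (1958), 721--734.

\bibitem{BEM} M.~S. Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{Chern} S.-S. Chern, \emph{Pseudo-Riemannian geometry and the Gauss--Bonnet formula}, An. Acad. Brasil. Ci. 35 (1963), 17--26.

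\bibitem{Geiges} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{Gompf} R.~E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{GPR} M.~Guti\'errez, F.~J. Palomo and A.~Romero, \emph{A Berger--Green type inequality for compact Lorentzian manifolds}, Trans. Amer. Math. Soc. 354 (2002), 4505--4523; erratum, 355 (2003), 5119--5120.

\bibitem{Harris82} S.~G. Harris, \emph{A triangle comparison theorem for Lorentz manifolds}, Indiana Univ. Math. J. 31 (1982), 289--308.

\bibitem{Harris85} S.~G. Harris, \emph{A characterization of Robertson--Walker spaces by null sectional curvature}, Gen. Relativity Gravitation 17 (1985), 493--498.

\bibitem{KM} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Kulkarni} R.~S. Kulkarni, \emph{The values of sectional curvature in indefinite metrics}, Comment. Math. Helv. 54 (1979), 173--176.

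\bibitem{KR} R.~S. Kulkarni and F.~Raymond, \emph{$3$-dimensional Lorentz space-forms and Seifert fiber spaces}, J. Differential Geom. 21 (1985), 231--268.

\bibitem{KS} M.~Kunzinger and C.~S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018), 399--447.

\bibitem{Mukuno} J.~Mukuno, \emph{On the fundamental group of semi-Riemannian manifolds with positive curvature tensor}, arXiv:1704.04944.

\bibitem{Nardmann} M.~Nardmann, \emph{Nonexistence of spacelike foliations and the dominant energy condition in Lorentzian geometry}, arXiv preprint, 2007.

\bibitem{ONeill} B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem{RS} A.~Romero and M.~S\'anchez, \emph{A Gauss--Bonnet--Chern type obstruction for Killing vector fields on Lorentzian manifolds}, arXiv:2404.07284.

\bibitem{Sullivan} D.~Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in: Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

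\end{thebibliography}

\end{document}
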